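\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exact length exponent of Barkhausen noise in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Barkhausen avalanches in the site-diluted square-lattice Ising ferromagnet with vacancy concentration $c$ and Gaussian random fields of variance $f$. We prove matching upper and lower bounds of order $\ell^{-2}$ on the density of finite avalanches of length at least $\ell$, integrated over the hysteresis loop. With the usual single-spin-flip dynamics, at small $f$ and zero or exponentially small $c$, the law extends to lengths doubly exponential in $1/f$. With a large nucleation barrier it holds for every $f>0$ and every $c$ below the percolation threshold, over a range that diverges with the barrier. In both regimes the length exponent is exactly $\alpha=2$, independently of the disorder.
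\end{abstract}

\maketitle

A disordered ferromagnet that is magnetized slowly responds in bursts. One spin reverses and destabilizes its neighbors, and the resulting avalanche runs until defects pin its boundary. These bursts are detected as Barkhausen noise, and their statistics follow power laws over wide ranges of scales. The driven zero-temperature random-field Ising model \cite{Sethna} is the standard setting in which to ask what the exponents are and whether they depend on the amount of disorder.

In two dimensions the evidence has been mainly numerical. Tadi\'c \cite{Tadic} simulated the site-diluted model and reported a scaling region in which the size exponent $\tau$, the length exponent $\alpha$ and the avalanche dimension $D_s$ vary with the vacancy concentration, subject to $\alpha=\tau D_s$. Dilution was studied further in Refs.~\cite{diluted}. For the undiluted model, the exponents conjectured by Perkovi\'c, Dahmen and Sethna \cite{PDS} correspond to the hyperscaling value $\alpha=2$. Later simulations were interpreted both in terms of a positive critical disorder \cite{SJK} and, on a Voronoi lattice, in terms of a cutoff that diverges exponentially at zero disorder \cite{HRS}. For a single driven wall, percolation exponents are expected \cite{DD,Grassberger}. Exact avalanche exponents are known in mean field and on the Bethe lattice \cite{Sethna,SSD}. On the square lattice, Ding, Yang and Zhuang \cite{DYZ} proved that most spins flip near the field $4-2\sqrt2$ at weak disorder, using the connection with bootstrap percolation \cite{SDS,GM}. We know of no published proof of an avalanche exponent for the hysteresis loop on $\Z^d$ with $d\ge2$.

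Here we prove that $\alpha=2$ in two regimes where nucleation is rare. The proof studies pinned walls, which are versions of the pinning paths of Ref.~\cite{DD}. General crossing theorems for planar percolation \cite{RSW,KST} do not apply to them, for two reasons: (a) walls are oriented, and two walls that intersect need not combine into a pinned wall; (b) vacancies spoil the monotonicity behind the Harris inequality. We overcome both difficulties with losses that are only polynomial in the microscopic pinning probability, which is what allows us to reach weak disorder.

The model is defined on $\Z^2$ by
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle}S_xS_y-\sum_x(h_x+H)S_x .
\end{equation}
Each site is vacant ($S_x=0$) with probability $c$ and otherwise carries a spin $S_x=\pm1$. The $h_x$ are centered Gaussian variables of variance $f$. All these variables are independent. The field $H$ is raised adiabatically from $-\infty$. A down spin with an up neighbor flips when its local field $\sum_{y\sim x}S_y+h_x+H$ is positive. A down spin with no up neighbor flips when its local field exceeds a nucleation barrier $K\ge0$. The value $K=0$ gives the rule of Refs.~\cite{Sethna,Tadic}, and $K=\infty$ is the rule used for wall motion \cite{DD}.

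Flips only make other flips easier, so their order is irrelevant. A spin is up at field $H$ if some finite sequence of allowed flips reaches it. Thus each occupied site has a flipping field $T_x$ and is up exactly when $H>T_x$. An \emph{avalanche} is a connected component of a level set of $T$, and its length is its diameter in the maximum norm. If $Z_0$ is the avalanche containing the origin, the number per site of finite avalanches of length at least $\ell$ is
\begin{equation}
N(\ell)=\E\left[\frac{{\bf 1}\{{\rm diam}\,Z_0\ge\ell\}}{|Z_0|}\right].
\end{equation}
Vacant sites and infinite avalanches contribute zero. Up to normalization this is the integrated length distribution, whose exponent is $\alpha$. Let $c^\star=1-p_c\approx0.407$, where $p_c$ is the site percolation threshold.

\stmt{Theorem}
\emph{(A) Let $K=0$. There are absolute constants $C$ and $f_0>0$ such that, for $f\le f_0$ and $0\le c\le e^{-60/f}$,}
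\begin{equation}
e^{-C/f}\,\ell^{-2}\le N(\ell)\le e^{C/f}\,\ell^{-2},\qquad 1\le\ell\le\ell_{\max}=\exp\big(e^{1/(70f)}\big).
\end{equation}
\emph{(B) Let $f>0$ and $0\le c<c^\star$. There are constants $C$ and $K_0$, depending only on $c$ and $f$, such that for $K_0\le K<\infty$,}
\begin{equation}
C^{-1}\ell^{-2}\le N(\ell)\le C\,\ell^{-2},\qquad 1\le\ell\le\ell_{\max}=e^{K^2/(20f)} .
\end{equation}

In (A), $\ln N(\ell)/\ln\ell\to-2$ whenever $1/f\ll\ln\ell\le e^{1/(70f)}$. In (B) the bound $c^\star$ cannot be raised, since for $c>c^\star$ the occupied clusters have exponential tails.

We write $B_s(z)=z+[-s,s]^2$ and $B_s=B_s(0)$, and we round lengths to integers without comment. We first note that \emph{distinct finite avalanches occur at distinct fields}, almost surely. Indeed, consider a finite avalanche at field $T$. Its first spin $x$ flips at fields just above $T$, but not at $T$, with the same neighbors up. Hence $h_x+T\in\Z\cup(K+\Z)$. Almost surely no two sites have $h_x-h_y\in\Z+K\Z$.

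Next, at fixed $H$, we introduce a background configuration $S^\circ$ that accounts for small droplets. In case (B) it is the all-down state, and we set $k=1$. In case (A) let
\[
p=\Prob(h_x>1/4),\qquad k_0=\lfloor p^{-1/2}\rfloor,\qquad k=k_0+2 .
\]
Call an occupied site a \emph{seed} if $h_x+H>4$. In each $k_0\times k_0$ box run the dynamics with the outside seeds held up and the other outside spins held down. A spin is up in $S^\circ$ if it flips in one of these boxes. In both cases $S^\circ$ lies below the true state. A site is \emph{bad} if its spin is down in $S^\circ$ but allowed to flip there, or if it belongs to an up cluster of $S^\circ$ of diameter greater than $k$.

A site $x$ \emph{tolerates} a nonempty set $Y$ of its neighbors if it is vacant, or if $S^\circ_x=-1$ and
\begin{equation}
|Y|+\sum_{y\sim x,\ y\notin Y}S^\circ_y+h_x+H\le0 . \label{tol}
\end{equation}
This depends only on sites within distance $k$ of $x$, and on each of them through one of finitely many states. An occupied site is \emph{frozen} if $h_x+H\le-4$. Frozen and vacant sites are called \emph{rigid}. They tolerate every set. Tolerances decrease when $H$ or any $h_x$ is raised, and increase when any site is replaced by a frozen one. If $S_x^\circ=-1$, freezing $x$ changes neither $S^\circ$ nor the tolerances of other sites.

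Identify sites with unit squares. An oriented edge of the dual lattice has one square on its left and one on its right. The \emph{rim} of a set of oriented edges is the set of their right squares. The set is \emph{stable} if each rim square tolerates the neighbors that face it across those edges of the set which have it on their right. Subsets of stable sets are stable. A union of stable sets is stable if every square lying in two of the rims is rigid. A \emph{wall} is a stable self-avoiding oriented path, and a \emph{ring} is a stable clockwise cycle. Their law is invariant under lattice translations, under quarter turns, and under reflections combined with reversal of all arrows. Three facts connect them to the spins.

(F1) At any field $H'\ge H$, the edges with an up spin on the left and a site that is not up on the right form a set that is stable at $H$. This follows by comparing Eq.~(\ref{tol}) with the true local field.

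(F2) If a ring encloses no bad site, the true state at $H$ equals $S^\circ$ inside it, and the up clusters there have diameter at most $k$. To see this, consider the first interior spin to rise above $S^\circ$. By Eq.~(\ref{tol}) it is not on the rim, so it would be bad.

(F3) A chain of rigid squares, each sharing a corner with the next, carries a wall from one end to the other. One walks clockwise around the squares and erases loops.

A wall \emph{spans} the annulus $A_s(z)$ if it joins $B_s(z)$ to the outside of $B_{2s}(z)$, in either direction. We always trim it to a minimal such subpath. Any wall of diameter at least $5s$ spans some $A_s(z)$ with $z\in s\Z^2$. The three quantities we follow are
\begin{align*}
w(s)&=\Prob\big(\text{a wall spans }A_s(0)\big),\\
m(s)&=\E\big(\text{maximal number of vertex-disjoint walls spanning }A_s(0)\big),\\
g(s)&=\Prob\big(\text{a ring in }B_{4s}\text{ surrounds }B_s\big).
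\end{align*}
They are continuous and nonincreasing in $H$. A \emph{wall event} is a local event that is preserved when tolerances increase. Throughout, $\eta>0$ is a sufficiently small absolute constant. Put $H_-=-4-3\sqrt f$. At $H_-$ each site is rigid with probability greater than $0.99$.

\stmt{Lemma 1}
\emph{There are $H_+>H_-$ and numbers $a,r\ge1$ such that, for $H_-\le H\le H_+$:}

\emph{(i) $k\le a$ and $\Prob(h_x+H\le-4)\ge1/a$;}

\emph{(ii) $\Prob(E\cap F)\ge[\Prob(E)\Prob(F)]^r$ for all wall events $E,F$;}

\emph{(iii) at $H=H_+$ we have $w(s_0)\le\eta$ for some $s_0\in[k,a]$;}

\emph{(iv) a given site is bad with probability at most $\ell_{\max}^{-8}$.}

\noindent\emph{In case (A) one can take $r=1$ and $a=e^{17/f}$. In case (B), $H_+$, $a$ and $r$ depend only on $c$ and $f$.}

\pf Consider case (A), with $H_+=7/4$. For small $f$ we have $H_-\ge-5$ and $e^{-1/(30f)}\le p\le e^{-1/(32f)}$, and (i) is a Gaussian tail estimate.

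For (ii), order the occupied states of a site by $h_x$, and place the vacancy above the frozen state and below the seed state. Tolerances decrease in this partial order. Let $\mu$ be the single-site law. For decreasing functions $F,G$ of one site,
\[
{\rm Cov}(F,G)=\sum_{\{i,j\}}\mu_i\mu_j(F_i-F_j)(G_i-G_j).
\]
Only pairs containing the vacancy can contribute negatively, and their total weight is at most $c$. The pair \{frozen, seed\} has the largest differences. Its weight is at least $(1-c)^2\,\Prob(h_x\le-23/4)\,\Prob(h_x>9)\ge e^{-60/f}\ge c$. So $\mu$ is positively associated, and hence so is the product measure \cite{EPW}.

For (iii) take $s_0=p^{-2}$. With probability tending to one as $f\to0$, the box $B_{3s_0}$ has no vacancy and no site with $h_x\le-7/4$, while each of its row and column segments of $s_0$ sites contains a site with $h_x>1/4$. Then no site in it tolerates two neighbors, so no wall there turns right. Also no wall there runs straight for $s_0$ steps. Now a minimal subpath of diameter $s_0$ crosses a strip, starting and ending perpendicular to it. Being self-avoiding, it has equally many left and right turns. It therefore cannot be a wall.

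For (iv), suppose $x$ is bad, and run the dynamics in $B_{3k}(x)$ with all outside spins held down. Then $x$ flips, and its up cluster does not fit in a $k_0\times k_0$ box. So the cluster meets $k_0$ consecutive columns, or $k_0$ consecutive rows. As in Ref.~\cite{AL}, the first spin to flip in two adjacent columns has at most one up neighbor. It must have $h_y>1/4$ or a vacant neighbor. Using pairs of columns separated by gaps of two, we bound the probability by $Ck(Ckp)^{\lfloor k_0/4\rfloor}\le e^{-k}$. Since $k\ge e^{1/(64f)}$, (iv) follows.

Now consider case (B), where walls do not depend on $K$. As $H\to\infty$, only walls with an entirely vacant rim survive. For $c<c^\star$, clusters of vacancies connected through edges or corners have exponential tails \cite{Kesten}. We can therefore choose $s_0$, and then $H_+$, to satisfy (iii). We then choose $a$ to satisfy (i) and $a\ge s_0$. A bad site has $h_x>K-H_+$, which gives (iv) for large $K$.

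For (ii), let $q$ be the probability that a site is frozen, and put $r=1/q$. Let $F,G\ge0$ be functions of one site that are maximal at the frozen state. We claim that
\begin{equation}
\E(FG)^r\ge(\E F\;\E G)^r . \label{corr}
\end{equation}
Normalize both maxima to one, and put $t=2-\E F-\E G$ and $u=1-t/(1-q)$. The right side is at most $e^{-rt}$. Since $FG\ge(F+G-1)_+$, Jensen's inequality bounds the left side below by $\psi(t)=q+(1-q)u_+^r$. The weighted inequality of arithmetic and geometric means gives $\psi\ge u_+^{r(1-q)}=u_+^{r-1}=-\psi'/r$. Hence $\psi(t)\ge e^{-rt}$, proving the claim.

As with reverse hypercontractive inequalities \cite{MOS}, Eq.~(\ref{corr}) extends to many sites by integrating them out one at a time. This works because partial averages remain maximal at the frozen state of each remaining site. Applied to indicators it gives (ii), and the value of $r$ at $H_+$ serves for all smaller fields.\eop

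From now on $H\in[H_-,H_+]$, and $C$ denotes constants depending only on $r$. We may assume that $a$ exceeds any such constant. We shall prove
\begin{equation}
a^{-C}\ell^{-2}\le N(\ell)\le a^{C}\ell^{-2},\qquad a^{C}\le\ell\le\ell_{\max}. \label{goal}
\end{equation}
This implies the theorem, because $N$ is nonincreasing and at most one.

The first step is to build rings from crossings by local modifications, in the spirit of Ref.~\cite{DST}. A wall \emph{crosses} a directed rectangle, possibly tilted, if it contains a curve running inside the rectangle from the rear side to the front side. The distance between these sides is the length of the rectangle. We trim a crossing to the edges that carry this curve. By arbitrarily small perturbations we take all rectangles to have no dual vertex on their boundary. Fix $\Lambda=1000$, $M=\Lambda^3$ and $\delta=1/(2M)$.

\stmt{Lemma 2}
\emph{(i) Let four rectangles, overlapping at the corners, form a square frame whose width and inner side are at least $a$. If all four are crossed clockwise with joint probability $P$, then with probability at least $P/a^4$ a ring within distance $2$ of the frame surrounds its center.}

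\emph{(ii) If some rectangle of width $b\ge a$ and length at least $(1+\delta/4)b$ is crossed with probability $P$, then $g(u)\ge(P/a)^C$ for $3b\le u\le30b$.}

\pf Call the squares meeting a rectangle $R$ its cells. Two cells are adjacent if their common edge meets $R$. Start with the cells meeting the left side of $R$. Repeatedly add any cell that has adjacent cells in the current set and does not tolerate them. By induction, the final set lies to the left of every crossing wall. If a crossing exists, this set misses the right side, so its boundary, which is stable by construction, contains a crossing. Select one from the final set by a fixed rule, and call it the \emph{canonical} wall of $R$. It is unchanged if we freeze a site with $S^\circ_x=-1$ that lies on its right or is not a cell of $R$.

Suppose that on an event $E$ we select a site $X$, and that freezing $X$, when it is occupied, preserves both $E$ and the selection. Conditioning on all variables except $h_x$ and summing over $x$ gives
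\begin{equation}
\Prob(E,\ X\text{ is rigid})\ge\Prob(E)/a . \label{pin}
\end{equation}
Say that an edge $e$ \emph{leads to} $e'$ if $e$ ends where $e'$ starts, or if they have the same right square. In the latter case one can walk from $e$ to $e'$ clockwise around that square.

(i) Consecutive canonical walls intersect in the corners of the frame. Choose subpaths $\gamma_1,\dots,\gamma_4$ of them, of least total length, such that the last edge of each leads to the first edge of the next. By minimality, consecutive rims can share only the right square of these two edges. Opposite rims are disjoint. Each of the at most four shared squares lies on the right of both walls concerned, and is not a cell of the other two rectangles. By Eq.~(\ref{pin}) we make them all rigid at a cost $a^{-4}$. The result is a stable closed walk winding once clockwise around the center, and it contains the required ring.

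(ii) Let $\pi(L,b)$ be the infimum of the crossing probabilities of $L\times b$ rectangles parallel or perpendicular to the given one. We claim that
\begin{equation}
\pi(L',b+4)\ge\pi(L,b)^C/(2a^2)\qquad\text{for } b<L\le L'<2L-b . \label{ext}
\end{equation}
Picture an $L'\times b$ rectangle $R$ directed eastward. Let $R_1$ and $R_2$ be its western and eastern parts of length $L$, and let $Q=R_1\cap R_2$. By Lemma 1(ii), with probability at least $\pi(L,b)^C$ there are canonical walls $O$ in $R_1$ and $I$ in $R_2$, a northward one $V$ in $Q$, and a southward one in $Q$. Let $O^*$ be the final west--east passage of $O$ through $Q$, and $I^*$ the initial one of $I$.

Let $E$ be the event that $I$ exists and that some wall, using only edges of cells of $R$, runs from west of $R$ to a corner of a rim square of $I$. If $O$ meets $I$, then $E$ holds.

Suppose instead that $O$ and $I$ are disjoint and $O^*$ lies south of $I^*$. Then $O^*$ is on the right of $I$. Let $V_1$ be the part of $V$ from its first vertex on $O^*$ to its next vertex on $I$. The rim of $V_1$ lies on the right of $I$. Stop $O$ at its first edge $e$ that leads to an edge of $V_1$. The rims of the stopped wall and of $V_1$ can share only the right square of $e$. If they do, that square is on the right of all three of $O$, $V$ and $I$, so Eq.~(\ref{pin}) makes it rigid at a cost $1/a$. Following $O$ and then $V_1$, we again obtain $E$.

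On $E$, stop the wall at its first vertex that is a corner of a rim square of $I$. The stopped wall has a rim disjoint from that of $I$. Let $X$ be the first rim square of $I$, in a fixed order, that can be reached by some wall with this property. Freezing $X$ does not change this selection. When $X$ is rigid, we can continue around $X$ and along $I$. At a further cost $1/a$ we have therefore crossed $R$ widened by $2$ on each side.

In the remaining case $O^*$ lies north of $I^*$. Reflecting the picture east--west and reversing all arrows preserves left and right, exchanges $O$ with $I$, and turns the southward wall into a northward one. The same argument then applies. This proves Eq.~(\ref{ext}).

If the given rectangle has length $L$, lattice symmetries give $\pi(L-4,b+4)\ge P$. Each use of Eq.~(\ref{ext}) nearly doubles the excess of length over width, so a bounded number of uses reaches length $6u$. Lemma 1(ii) and part (i), applied to a frame of inner side $4u$, finish the proof.\eop

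The next step is to find a rectangle to which Lemma 2 applies. Following an idea of Bollob\'as and Riordan \cite{BR}, we show that walls would otherwise be too tortuous to fit in the plane. We need a standard finite-size criterion. A wall spanning $A_{\Lambda s}(0)$ contains two subpaths of diameter $40s$ at distance at least $900s$. For $s\ge k$, independence gives $w(\Lambda s)\le C_0w(s)^2$, with $C_0$ absolute. We take $\eta\le1/(8C_0)$ and iterate. Covering intermediate scales by boundedly many annuli, we obtain
\begin{equation}
w(s)\le2\eta\quad\Longrightarrow\quad w(u)\le C\exp\big[-(u/s)^{1/10}/C\big]\ \text{ for all }u\ge s . \label{decay}
\end{equation}
Call a scale $s\ge a$ \emph{good} if $g(s)\ge\theta=a^{-C_1}$. The constant $C_1\ge3$ is fixed in the next proof.

\stmt{Lemma 3}
\emph{For each $t\ge a$ there is $t'\in[t,\,C(1+m(t))\,t]$ such that either $w(t')\le2\eta$ or some scale in $[t,t']$ is good.}

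\pf Call a path \emph{slim at scale $s$} if its width $b$ in some direction lies in $[20s,60s]$ and its perpendicular width is at most $(1-\delta)b$. A slim path in $B_{3\Lambda s}$ crosses one of a fixed family of at most $C$ rectangles, with widths in $[10s,60s]$ and aspect ratios at least $1+\delta/4$. To obtain the family, shorten the enclosing $b\times(1-\delta)b$ rectangle by $\delta b/4$, widen it by the same amount, and discretize its position, direction and size. Thus, if $B_{3\Lambda s}$ contains a slim wall with probability at least $\eta/2$, Lemma 2(ii) shows that $200s$ is good for a suitable $C_1$.

A path of diameter $40s$ with no slim subpath contains $M$ edge-disjoint subpaths of diameter at least $5s$. To see this, start with vertices $x_0,y_0$, in this order on the path, at Euclidean distance $d_0\ge40s$. Given $x_j,y_j$ at distance $d_j\ge20s$, the subpath between them has width at least $(1-\delta)d_j$ perpendicular to $y_j-x_j$. Let $x_{j+1},y_{j+1}$ be its extreme vertices in that direction, taken in order. Then
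\[
d_{j+1}\ge(1-\delta)d_j,\qquad |x_{j+1}-x_j|+|y_j-y_{j+1}|\ge(1-\delta)d_j .
\]
Since $(1-\delta)^M\ge1/2$, we can repeat this $M$ times. Each time, one of the two discarded end pieces has its endpoints at Euclidean distance at least $10s$.

Define the \emph{weight} of a wall as the maximal number of its edge-disjoint subpaths that span annuli $A_t(z)$ with $z\in t\Z^2$. Let $w(s,W)$ be the probability that a wall of weight less than $W$ spans $A_s(0)$, and put $s_j=\Lambda^jt$. Apply the previous paragraph to the two distant subpaths used for Eq.~(\ref{decay}). Unless $200s_j$ is good, this gives
\[
w(s_{j+1},M^{j+1})\le C_0\,w(s_j,M^j)^2+\eta/2 .
\]
We have $w(t,1)=0$. So if there is no good scale in $[t,s_J]$, then $w(s_J,M^J)\le\eta$.

Among edge-disjoint subpaths of a wall, at least half are mutually vertex-disjoint. Hence the largest weight of a wall in $B_{3s_J}$ has mean at most $C\Lambda^{2J}m(t)$. By Markov's inequality,
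\[
w(s_J)\le\eta+C\Lambda^{2J}m(t)/M^J=\eta+Cm(t)/\Lambda^J .
\]
Take $t'=s_J$, with $J\ge1$ the least integer for which the last term is at most $\eta$.\eop

Rings at a good scale can join walls that are much longer. For $t\ge100s$, a \emph{link} from $z$ to $z+v$ is a wall of diameter at most $t$ from $B_s(z)$ to $B_s(z+v)$ that stays in the strip $z_1+2\le x_1\le z_1+v_1-2$. We require $v_1\ge t/2$. By reflection and reversal, links with displacements $(v_1,v_2)$ and $(v_1,-v_2)$ are equally likely.

Suppose successive points $z^{(0)},z^{(1)},\dots$ are joined by links, and each $B_s(z^{(i)})$ is surrounded by a ring in $B_{4s}(z^{(i)})$. Cut each link at its last vertex on one ring and its next vertex on the following ring. The cut links have their rims in disjoint strips and outside the rings, while each ring has its rim inside. The union is therefore stable, and it contains a wall from the first ring to the last. We call this arrangement a \emph{chain}.

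Long walls supply links. Fix $d\in[t/2,t]$. A wall spanning $A_t(0)$ contains a minimal subpath of diameter $d$, which runs between opposite sides of its bounding box. After a rotation, this subpath is a link between two points of the grid $(s/4)\Z^2$, with $d\le v_1\le d+s$ and $|v_2|\le t+s$. The rotation and the two grid points sort these links into at most $C(t/s)^4$ \emph{classes}.

Call walls \emph{separated} if their mutual distances exceed $2k+2$. Disjoint walls spanning an annulus are cyclically ordered. If two are not separated, a path of length at most $Ck$ in the annulus joins them, and it meets every wall between them on one side. So any $n$ disjoint spanning walls include at least $n/(Ck)-1$ separated ones. Separated walls are certified by disjoint sets of sites. In a finite product space, the probability that several events occur disjointly is at most the product of their probabilities \cite{BKR}. Hence, if a wall of a given kind exists with probability $P$,
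\begin{equation}
\E(\text{maximal number of separated walls of that kind})\le P/(1-P). \label{bk}
\end{equation}

\stmt{Lemma 4}
\emph{Let $s$ be good, and let $n=t/s\ge n_0=\theta^{-2}$. If $m(t)\ge n^{11}$, then $g(nt)\ge1-\eta$.}

\pf For $1\le j\le n/50$ put $d_j=t/2+20js$. For each $j$, some class of links has on average at least $n^6$ separated members. By Eq.~(\ref{bk}), a link with the corresponding displacement $v^{(j)}$ is present with probability at least $1-n^{-6}$. The same holds with the sign of $v_2^{(j)}$ reversed.

Consider a horizontal rectangle of width $10t$ and length at most $5nt$. Take all grid points $z$ within $t+s$ of its axis, prolonged by $2t$ at each end. There are at most $Cn^3$ of them. At each $z$ choose the signs of the $v_2^{(j)}$ to point toward the axis. The points $z+v^{(j)}$ are at least $19s$ apart, so their rings are independent. Outside an event of probability
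\[
Cn^3\big[n\cdot n^{-6}+(1-\theta)^{n/50}\big]\le1/8,
\]
all these links are present, and for every $z$ at least one of the points $z+v^{(j)}$ has a ring. Starting west of the rectangle and always moving to such a point, we obtain a chain that crosses it.

Now place $n/30$ concentric frames of width $10t$ in $B_{2nt}\setminus B_{nt}$, at distance $10t$ from each other and from $B_{nt}$. The four sides of each are crossed with joint probability at least $1/2$. By Lemma 2(i), each frame contains a ring with probability at least $1/(2a^4)$, independently of the others. Since $n\ge a^6$, the lemma follows.\eop

Fix $\ell$ as in Eq.~(\ref{goal}). Call the field $H$ \emph{blocking} if $g(u)\ge1-\eta$ for some integer $u\in[a,\ell^2]$. At such a field, consider the points $z\in u\Z^2$ for which $B_u(z)$ is surrounded by a ring in $B_{4u}(z)$. They form a percolation process with bounded range of dependence and density at least $1-\eta$. The Peierls estimate gives circuits of such points. The outer boundary of the union of the interiors of their rings is again a ring, because all its edges at a given rim square belong to any ring enclosing that square. Hence
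\begin{equation}
\Prob(\text{a ring in }B_{nu}\text{ surrounds }B_{nu/4})\ge1-Ce^{-n/C} . \label{block}
\end{equation}
In particular, $w(s)$ does not tend to zero at a blocking field. By Eq.~(\ref{decay}), a field at which $w(s)\le\eta$ for some $s\ge k$ is not blocking. This applies to $H_+$.

\stmt{Lemma 5}
\emph{If $H$ is not blocking, then $m(\ell)\le a^C$. If also $w(\ell)\ge\eta$, there is a good scale $s$ with $n_0\le\ell/s\le a^C$.}

\pf If $w(\ell)<\eta$, Eq.~(\ref{bk}) gives $m(\ell)\le Ck$. Assume therefore that $w(\ell)\ge\eta$. By Eq.~(\ref{decay}), $w(t')>2\eta$ for $a\le t'\le\ell/C$. Since $m(a)\le Ca$, Lemma 3 gives a good scale in $[a,Ca^2]$.

Let $s$ be the largest good scale not exceeding $\ell/n_0$. As $H$ is not blocking, Lemma 4 gives $m(n_0s)<n_0^{11}$. If $\ell/s>Cn_0^{13}$ with $C$ large enough, Lemma 3 with $t=n_0s$ produces a good scale in $(s,\ell/n_0]$, contrary to the choice of $s$. Thus $\ell/s\le a^C$. Lemma 4 with $t=\ell$ then gives $m(\ell)<(\ell/s)^{11}$.\eop

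We can now prove the upper bound in Eq.~(\ref{goal}). Let $H^*$ be the largest blocking field in $[H_-,H_+]$, or $H_-$ if there is none. Then $H^*<H_+$, so Lemma 5 and continuity give $m(\ell)\le a^C$ at $H^*$. Let $\nu$ be the number of finite avalanches of length at least $5\ell$ that meet $B_{\ell-1}$. Each contains a path from $B_{\ell-1}$ to the boundary of $B_{2\ell+1}$. These paths are disjoint, so $\nu\le C\ell$.

The paths of the avalanches with $T\ge H^*$ divide the annulus into sectors. If there are at least two of them, the two paths bounding a sector flip at different fields. At the larger field one path is up and the other is down, so an interface runs through the sector. By (F1), it contains a wall at $H^*$ spanning $A_\ell(0)$. Different sectors give disjoint walls. The mean number of these avalanches is therefore at most $m(\ell)+1$.

Avalanches with $T<H^*$ are already up at $H^*$. If $H^*$ is blocking, apply Eq.~(\ref{block}) with $n=\ell$, together with Lemma 1(iv). Except with probability $C\ell^{-2}$, a ring in $B_{\ell^3}$ surrounds $B_{3\ell}$ and encloses no bad site. By (F2), these avalanches then contribute nothing to $\nu$. If instead $H^*=H_-$, they consist of sites that are not rigid at $H_-$, and a path of such sites across the annulus is exponentially unlikely. Altogether,
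\begin{equation}
(2\ell-1)^2N(5\ell)\le\E\nu\le a^C .
\end{equation}

For the lower bound we shelter a weakly pinned region inside a ring. By (F3), $w(\ell)>\eta$ at $H_-$. By Eq.~(\ref{decay}), $w(\ell)<\eta$ at $H_+$. Choose $H$ with $w(\ell)=\eta$. This field is not blocking, so Lemma 5 provides a good scale $s$ with $n_0\le\ell/s\le a^C$. Taking $t=d=\ell$, we find a class of links with probability at least $a^{-C}$. Form a chain of $30$ such links with alternating signs of $v_2$. By Lemma 1(ii) it has probability at least $a^{-C}$, and it crosses a $20\ell\times10\ell$ rectangle. Lemma 2(ii) gives
\begin{equation}
g(100\ell)\ge a^{-C}. \label{shelter}
\end{equation}

Call the box $B_{50\ell}$ \emph{clean} if no wall spans any $A_\ell(z)$ with $z\in\ell\Z^2\cap B_{50\ell}$. This has probability at least $1-101^2\eta\ge1/2$, and it is independent of the ring in Eq.~(\ref{shelter}). No wall of diameter at least $5\ell$ comes within distance $1$ of a clean box.

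We must also ensure that the avalanche we construct is finite. Let $G_t$ be the event that no wall of any diameter $d\ge t$ comes within distance $2d$ of the origin. Summing Eq.~(\ref{decay}) over dyadic scales gives
\[
\Prob(G_t)\ge1-C\exp\big[-(t/\ell)^{1/10}/C\big].
\]
We use the following planar fact. If $D$ is a component of the complement of an up cluster, then both $D$ and its complement are connected. The boundary of $D$ is therefore a single closed or doubly infinite dual curve, and by (F1) it is stable.

There is almost surely an infinite up cluster at $H$. Indeed, on $G_t$ the box $B_t$ has a crossing by occupied sites, since otherwise a chain of vacancies would carry a long wall by (F3). Raising all the $h_x$ in $B_t$ above $K+4-H$ preserves $G_t$ and flips this crossing. Its cluster is then infinite, because an outer boundary would violate $G_t$. So an infinite up cluster has positive probability, and by ergodicity probability one. It follows that, on $G_t$, every component of its complement meeting $B_t$ has diameter less than $t$. The same then holds for the avalanche of every spin of $B_t$ that is down at $H$.

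Choose $t=a^{C}\ell$ with $C$ large. By Eq.~(\ref{shelter}) and Lemma 1(iv), with probability at least $a^{-C}$ the ring is present, it encloses no bad site, $B_{50\ell}$ is clean, and $G_t$ holds. Assume that all four events occur.

Call an up cluster \emph{large} if it meets $B_{50\ell}$ and has diameter at least $5\ell$. By (F2) there is no large cluster at $H$. There is one at high enough fields, since a clean box has an occupied crossing. Let $T\ge H$ be the last field at which there is none. Take $H'>T$ so close to $T$ that no site of $B_{60\ell}$ has $T<T_x<H'$, and let $\cal C$ be a large cluster at $H'$.

The cluster $\cal C$ meets both squares $B_{5\ell}((\pm45\ell,0))$. Otherwise one of them would lie in a component of the complement of $\cal C$, whose boundary would be a wall of diameter at least $5\ell$ passing through the clean box.

Every site of ${\cal C}\cap B_{50\ell}$ either has $T_x=T$, or lies in an up cluster at field $T$. Such a cluster has diameter less than $5\ell$, so it must be adjacent to a site of $B_{60\ell}$ with $T_x=T$. All sites of $B_{60\ell}$ with $T_x=T$ are down at $H$, so they belong to finite avalanches. Since they flip at the same field, they belong to a single avalanche. Its length is at least $70\ell$ and less than $t$, and it is contained in $B_{2t}$. Therefore
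\begin{equation}
(4t+1)^2N(\ell)\ge a^{-C}.
\end{equation}
This is the lower bound in Eq.~(\ref{goal}), and the theorem is proved.

In summary, the loop-integrated length exponent of planar Barkhausen avalanches equals $2$ throughout the ranges stated in the theorem. For the usual dynamics at weak disorder, any cutoff length $\xi$ of this law satisfies $\ln\ln\xi\ge1/(70f)$. With a large nucleation barrier, neither dilution nor the strength of the random field changes the exponent, up to the percolation threshold. If avalanche sizes scale as $\ell^{D_s}$, the relation of Ref.~\cite{Tadic} becomes $\tau=2/D_s$. We have not determined $D_s$.

The theorem concerns adiabatic driving of the infinite lattice. It does not cover moderate dilution at $K=0$, where Ref.~\cite{Tadic} reported, for example, $\alpha\approx0.54$ from lattices of side at most $300$ driven in finite steps. Such a value cannot be asymptotic in our setting at any parameters: avalanches are disjoint, so $N(\ell)\le1/\ell$ always holds. Computing these effective exponents and their dependence on the driving rate remains open.

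\end{document}
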